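# Finite-dimensional attractors for a wave/plate system with an undamped plate and subquintic sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucci and Toundykov obtained a smooth finite-dimensional global attractor for a locally damped wave equation coupled to a Berger plate. They assumed damping on the whole plate, an acoustic source of at most cubic growth, and a convexity condition on the chamber. We prove that the plate needs no damping at all, and that the source may have any growth with $f'(s)=o(s^4)$. For analytic sources we replace convexity by observability of the linear Neumann wave equation. When the damping is active near the plate, this condition is also necessary.

## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$. The plate $\Gamma_0\subset\Gamma$ is a smooth connected domain in the plane $\{x_3=0\}$. Functions on $\Gamma_0$ are extended by zero. We study

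$$
\begin{cases}
\zeta_{tt}-\Delta\zeta+\chi(x)g(\zeta_t)=f(\zeta)&\text{in }\Omega,\\
\partial_\nu\zeta=\kappa w_t&\text{on }\Gamma,\\
w_{tt}+\Delta^2w+b(w_t)+\kappa\zeta_t=p_0+m(w)\Delta w&\text{in }\Gamma_0,\\
w=\Delta w=0&\text{on }\partial\Gamma_0,
\end{cases}\tag{1}
$$

where $m(w)=\|\nabla w\|^2-Q$, $Q\in\mathbb R$, $\kappa>0$ and $p_0\in L^2(\Gamma_0)$. The couplings $\alpha\kappa,\beta\kappa$ of [BT] reduce to this form on multiplying $\zeta$ by $\sqrt{\beta/\alpha}$.

Unlabelled norms are $L^2$ norms. Let $W=H^2(\Gamma_0)\cap H^1_0(\Gamma_0)$, normed by $\|\Delta w\|$. The state $U=(\zeta,\zeta_t,w,w_t)$ lies in
$$Y=H^1(\Omega)\times L^2(\Omega)\times W\times L^2(\Gamma_0).$$

The following assumptions hold throughout.

* $0\le\chi\in L^\infty(\Omega)$. The set $\omega\subset\overline\Omega$ of points near which $\chi$ has a positive essential lower bound is nonempty.
* $g\in C^1$, $g(0)=0$, and $0<\inf g'\le\sup g'<\infty$.
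* $b\in C^1$, $b(0)=0$, and $0\le b'(s)\le M(1+sb(s))$. **The choice $b\equiv0$ is allowed.**
* $f\in C^1$, $f'(s)=o(s^4)$ as $|s|\to\infty$, and $\limsup_{|s|\to\infty}f(s)/s<0$.

The energy is
$$\mathcal E=\tfrac12\big(\|\nabla\zeta\|^2+\|\zeta_t\|^2+\|\Delta w\|^2+\|w_t\|^2\big)-\int_\Omega\!\int_0^\zeta f+\tfrac14\|\nabla w\|^4-\tfrac Q2\|\nabla w\|^2-(p_0,w).$$
It is continuous on $Y$ and bounded on bounded sets. Its sublevel sets $B_R=\{\mathcal E\le R\}$ are bounded. Section 3 shows that (1) generates a semigroup $S(t)$ on $Y$.

### 1.2 Previous results

Bucci, Chueshov and Lasiecka [BCL] obtained a finite-dimensional attractor for $\chi\equiv1$. To my knowledge, the best result for localized damping remains that of Bucci and Toundykov [BT]. They allow $\chi$ to be supported near $\overline{\Gamma_0}$, but require:

* $\inf b'>0$;
* $f\in C^2$ with $|f''(s)|\le C(1+|s|)$;
* a geometric condition, used through a strictly convex function $d$ with $\partial_\nu d=0$ on the rigid wall.

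Bucci and Chueshov [BC] replace the mechanical plate damping by thermal dissipation, with $\chi\equiv1$ and cubic $f$. Lasiecka and Rodrigues [LR] treat a different wall model with boundary dissipation. The results of [FGR] for supercubic sources concern energy decay in a potential well.

For the scalar wave equation with localized nonlinear damping, finite-dimensional attractors are known for cubic sources [CLT, CMMS]. Joly and Laurent [JL] obtain a compact attractor for linear damping and analytic sources of degree $p<5$ under the geometric control condition. Quintic sources have been treated with damping everywhere [KSZ, LN].

### 1.3 New results

We use two conditions on the damped region.

**(H)** There is $C$ such that, for all $\tau\ge0$ and all $u\in H^2(\Omega)$ with $\partial_\nu u=0$,
$$\tau\|u\|\le C\big(\|(\Delta+\tau^2)u\|+\tau\|\chi^{1/2}u\|+\|u\|\big).$$

**(V)** For each $x\in\overline{\Gamma_0}$ there is $\ell>0$ such that $x-r\nu(x)\in\Omega$ for $0<r\le\ell$, and $x-\ell\nu(x)\in\omega$.

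Condition (H) involves only the linear wave equation in the rigid chamber. It follows by applying the observability inequality for that equation to $e^{i\tau t}u$, so it holds under the geometric control condition of [BLR]. Condition (V) is automatic if $\overline{\Gamma_0}\subset\omega$, but it also allows the damping to be far from the plate.

**Theorem A.** *Assume one of the following.*

* **(a)** *$\overline{\Gamma_0}\subset\omega$, and there is $d\in C^3(\overline\Omega)$ with positive definite Hessian and $\operatorname{supp}(\partial_\nu d)\subset\omega$.*
* **(b)** *$\Gamma\setminus\Gamma_0\subset\omega$.*
* **(c)** *$f$ is real analytic, (H) holds, and either (V) holds or $\inf b'>0$.*

*Then:*

1. *$S(t)$ has a compact global attractor $\mathscr A$, equal to the unstable set of the set $\mathcal N$ of equilibria. Every trajectory approaches $\mathcal N$.*
2. *$\mathscr A$ has finite fractal dimension in $Y$ and is bounded in $Y_1=H^2(\Omega)\times H^1(\Omega)\times H^4(\Gamma_0)\times H^2(\Gamma_0)$.*
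3. *There are $T,\gamma>0$ and a compact set $\mathscr M\supset\mathscr A$ of finite fractal dimension in $Y$ such that $S(T)\mathscr M\subset\mathscr M$ and $\operatorname{dist}_Y(S(t)B,\mathscr M)\le C_Be^{-\gamma t}$ for all bounded $B$ and all $t\ge0$.*

**Theorem B.** *Assume (H), and either (V) or $\inf b'>0$. Then the restriction of $S(t)$ to any nonempty $B_R$ has a compact global attractor $\mathscr A_R$, and conclusions 2 and 3 hold for this restriction.*

**Theorem C.** *If $\overline{\Gamma_0}\subset\omega$ and (H) fails, then $S(t)$ has no compact global attractor, for any admissible $f,g,b$.*

Case (a) contains the finite-dimensionality theorem of [BT]. It removes the plate damping, raises the growth of $f$ from cubic to subquintic, and adds exponential attraction. Case (b) needs no condition on the shape of $\Omega$ and no damping near the interior of the plate. For analytic $f$ and $\overline{\Gamma_0}\subset\omega$, Theorems A and C show that **a compact global attractor exists if and only if (H) holds, whatever the plate damping**. Exactly quintic growth and degenerate $g$ are not covered.

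The mechanism is acoustic radiation. A plate oscillation of time frequency $\tau$ has spatial frequency about $\sqrt\tau\ll\tau$, so it emits sound almost perpendicularly to the wall. The emitted wave has good regularity (Lemma 1) and determines the plate velocity with no loss of derivatives (Lemma 2).

Besides standard functional analysis and elliptic regularity, we use two external results.

**(S)** [BSS, Theorem 1.1, with Duhamel's formula]. If $u_{tt}-\Delta u=F$ on $(0,1)\times\Omega$, $\partial_\nu u=0$ and $t_0\in[0,1]$, then
$$\|u\|_{L^5L^{10}}\lesssim\|u(t_0)\|_{H^1}+\|u_t(t_0)\|+\|F\|_{L^1L^2}.$$

**(U)** (Tataru, Robbiano–Zuily, Hörmander; see [RZ] and [JL, §3].) Let $q\in C^\infty(\mathbb R\times\Omega)$ extend holomorphically in $t$ to a strip. If a smooth solution of $y_{tt}-\Delta y=qy$ vanishes on $\mathbb R\times O$ for a nonempty open $O\subset\Omega$, then $y\equiv0$.

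## 2. Two boundary lemmas

Write $\sigma=1+|\tau|$, and let a hat denote the Fourier transform in time. Since $\|\nabla v\|^2\le\|v\|\|\Delta v\|$ on $W$, every $v\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;W)$ satisfies
$$\int\sigma\|\hat v\|_{H^1(\Gamma)}^2\,d\tau\lesssim\int\big(\|v_t\|^2+\|\Delta v\|^2\big)\,dt.\tag2$$

Use collar coordinates $(r,x)\in[0,r_0)\times\Gamma$, where $r$ is the distance to $\Gamma$. Fix $\theta\in C_c^\infty([0,r_0))$ equal to $1$ near $0$. With $\Lambda=(1-\Delta_\Gamma)^{1/2}$, define
$$L_\tau h=\theta(r)\,\mu^{-1}e^{-r\mu}h,\qquad \mu=a+i\tau,\qquad a=1+\frac{\Lambda^2}{\sigma+\Lambda}.\tag3$$

**Lemma 1 (lifting).** *For $h\in H^1(\Gamma)$ we have $L_\tau h\in H^2(\Omega)$ and $\partial_\nu L_\tau h=h$. Uniformly in $\tau\in\mathbb R$,*
$$\|(\Delta+\tau^2)L_\tau h\|+\sigma\|L_\tau h\|+\|\nabla L_\tau h\|\lesssim\|h\|+\sigma^{-1/2}\|h\|_{H^1}.$$

*Proof.* On an eigenspace $\Lambda=\lambda$ we have $a+|\tau|\ge\frac34(\sigma+\lambda)$, so $|\mu|\ge\frac12(\sigma+\lambda)$. Hence
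$$\frac{|\mu^2+\tau^2|}{|\mu|}=\frac{a|a+2i\tau|}{|\mu|}\le2a,\qquad\frac{\lambda^2}{|\mu|}\le2a,\qquad\frac{\sigma+\lambda}{|\mu|}\le2.$$
Also $\int_0^\infty|e^{-r\mu}|^2dr=1/(2a)$ and $1\le a\le1+\lambda^2/\sigma$. Thus $\Theta=\mu^{-1}e^{-r\mu}h$ satisfies, in $L^2((0,\infty)\times\Gamma)$,
$$\|(\partial_r^2+\tau^2)\Theta\|+\|\Lambda^2\Theta\|+\|\partial_r\Theta\|+\sigma\|\Theta\|\lesssim\|a^{1/2}h\|\le\|h\|+\sigma^{-1/2}\|\Lambda h\|.$$
In particular $\Theta\in H^2$. In the collar, $\Delta-\partial_r^2$ is a smooth multiple of $\partial_r$ plus a tangential operator of order two. This gives the estimate. Finally, $-\partial_r\Theta|_{r=0}=h$. ∎

**Lemma 2 (recovering the boundary velocity).** *Assume (V). Let $u\in H^1(\Omega)$ be a weak solution of $-(\Delta+\tau^2)u=F$, $\partial_\nu u=h$, where $F\in L^2(\Omega)$ and $h\in H_0^1(\Gamma_0)$. For every $\varepsilon\in(0,1)$,*
$$\|h\|\le C\varepsilon\sigma^{-1/2}\|h\|_{H^1}+C_\varepsilon\big(\|F\|+\sigma\|\chi^{1/2}u\|+\|u\|+\|u\|_{L^2(\Gamma)}+\sigma^{-1}\|h\|\big).$$
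*The constants are independent of $\tau$, and $C$ is independent of $\varepsilon$.*

*Proof.* Because of the last term, and by symmetry in $\tau$, we may assume $\tau\ge16\varepsilon^{-2}$. Write $x=(x',x_3)$, with $\nu=-e_3$ on $\Gamma_0$.

*Localization.* By (V), $\overline{\Gamma_0}$ is covered by finitely many discs $D\subset\mathbb R^2$ with the following property. There are $0<\ell_1<\ell_2$ and $\gamma\in C^\infty(\overline D)$, with $|\gamma|<\ell_1$ and $\gamma=0$ on $D\cap\Gamma_0$, such that:

* the cylinder $\{x'\in D,\ \gamma(x')<x_3<\ell_2\}$ lies in $\Omega$, and its bottom lies in $\Gamma$;
* $\chi\ge c>0$ on $D\times(\ell_1,\ell_2)$.

Take a partition of unity on $\overline{\Gamma_0}$ subordinate to these discs, and fix one member $\rho\in C_c^\infty(D)$. Put $K=\operatorname{supp}\rho\cap\overline{\Gamma_0}$, which we may assume nonempty, and $\delta(x')=\operatorname{dist}(x',K)$. All derivatives of $\gamma$ vanish on $K$, so
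$$|\gamma|+|\nabla\gamma|\le C\delta^5\quad\text{on }D.\tag4$$

*An exact Helmholtz solution.* Let $\psi\in C_c^\infty(\{|\xi|<2\})$ satisfy $0\le\psi\le1$ and $\psi=1$ for $|\xi|\le1$. Using Fourier multipliers in $x'$, with $D'=-i\nabla_{x'}$, set
$$\Psi=\cos\big(x_3\sqrt{\tau^2-|D'|^2}\big)\,\psi(\varepsilon D'/\sqrt\tau)(\rho h).$$
Then $(\Delta+\tau^2)\Psi=0$ in $\mathbb R^3$ and $\partial_3\Psi(\cdot,0)=0$. By Plancherel's theorem,
$$\|\Psi(\cdot,x_3)\|+\tau^{-1}\|\partial_3\Psi(\cdot,x_3)\|\le C\|h\|,\qquad\|\Psi(\cdot,0)-\rho h\|\le C\varepsilon\tau^{-1/2}\|h\|_{H^1}.\tag5$$

Rescale the frequency as $\xi=\sqrt\tau\,\xi_1$. On the support of the multiplier, $|\xi_1|\le2/\varepsilon\le\sqrt\tau/2$, and
$$\sqrt{\tau^2-|\xi|^2}=\tau-\frac{|\xi_1|^2}{1+\sqrt{1-|\xi_1|^2/\tau}}.$$
For fixed $\varepsilon$ and $|x_3|\le\ell_2$, the multiplier defining $\partial^\alpha\Psi$ is therefore $\tau^{|\alpha|}$ times a function of $\xi_1$ bounded in $C_c^\infty$. Its convolution kernel is $O_{\varepsilon,N}\big(\tau^{|\alpha|+1}(1+\sqrt\tau|x'|)^{-N}\big)$ for every $N$.

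Since $\rho h$ is supported in $K$, Cauchy–Schwarz gives $|\partial^\alpha\Psi|\le C_\varepsilon\tau^{|\alpha|+1/2}(1+\sqrt\tau\,\delta)^{-5}\|h\|$. In particular,
$$\delta(x')^5\,|\partial^\alpha\Psi(x)|\le C_\varepsilon\|h\|\qquad(|\alpha|\le2,\ |x_3|\le\ell_2).\tag6$$

*The test function.* Choose $\tilde\rho\in C_c^\infty(D)$ equal to $1$ near $\operatorname{supp}\rho$. Choose a smooth $\vartheta(x_3)$ equal to $1$ for $x_3\le\ell_1$ and to $0$ near $\ell_2$. Let $\varphi=\vartheta\tilde\rho\Psi$ in the cylinder and $\varphi=0$ in the rest of $\Omega$. Green's formula gives
$$(h,\varphi)_\Gamma=-(F,\varphi)-(u,(\Delta+\tau^2)\varphi)+(u,\partial_\nu\varphi)_\Gamma.$$

In $(\Delta+\tau^2)\varphi$, the terms with derivatives of $\vartheta$ are supported where $\chi\ge c$, and have norm $O(\tau\|h\|)$ by (5). The terms with derivatives of $\tilde\rho$ are $O_\varepsilon(\|h\|)$ by (6).

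On the bottom of the cylinder, the identity $\partial_3\Psi(\cdot,0)=0$ together with (4) and (6) gives
$$|\partial_\nu\varphi|\lesssim|\gamma|\sup_{|x_3|\le\ell_1}|\partial_3^2\Psi|+|\nabla\gamma|\,(|\nabla\Psi|+|\Psi|)\le C_\varepsilon\|h\|.$$

Using (5) on the left side of Green's formula, we obtain
$$\int\rho|h|^2\le\|h\|\Big(C\varepsilon\tau^{-1/2}\|h\|_{H^1}+C_\varepsilon\big(\|F\|+\tau\|\chi^{1/2}u\|+\|u\|+\|u\|_{L^2(\Gamma)}\big)\Big).$$
Summing over the partition of unity proves the lemma. ∎

## 3. The Cauchy problem

For $(F,G)\in L^1(0,T;L^2\times L^2)$ consider, with hinged boundary conditions,
$$\zeta_{tt}-\Delta\zeta+\zeta+\chi g(\zeta_t)=F,\quad\partial_\nu\zeta=\kappa w_t,\quad w_{tt}+\Delta^2w+b(w_t)+\kappa\zeta_t=G.\tag{M}$$
We write **(L)** for the linear system obtained by setting $g=b=0$. Everything said about (M) also applies to (L).

The operator governing (M) is densely defined in $Y$. It is monotone because the coupling terms cancel. It is also maximal: eliminating the displacements from its resolvent equation leaves a continuous, strongly monotone operator from $H^1(\Omega)\times W$ to its dual, and such an operator is onto. Continuity uses $W\subset L^\infty$.

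By [Br], (M) has a unique generalized solution in $C([0,T];Y)$ for each initial state. It is a uniform limit of strong solutions. For $\varphi\in H^1(\Omega)$ and $\phi\in W$ it satisfies
$$
\begin{aligned}
\tfrac d{dt}(\zeta_t,\varphi)+(\zeta,\varphi)_{H^1}&=(F-\chi g(\zeta_t),\varphi)+\kappa(w_t,\varphi)_\Gamma,\\
\tfrac d{dt}(w_t+\kappa\zeta,\phi)_{\Gamma_0}+(\Delta w,\Delta\phi)&=\langle G-b(w_t),\phi\rangle.
\end{aligned}\tag7
$$
To pass to the limit in $b$, note that $\iint w_tb(w_t)$ is bounded along the approximation, and that $|b(s)|\le\max_{|r|\le k}|b(r)|+sb(s)/k$. Vitali's theorem then gives convergence of $b(w_t)$ in $L^1$.

For two solutions $U,\tilde U$, write $Z=U-\tilde U=(z,z_t,v,v_t)$ and
$$\mathsf g=g(\zeta_t)-g(\tilde\zeta_t),\qquad\mathsf b=b(w_t)-b(\tilde w_t),\qquad\mathcal D=(\chi\mathsf g,z_t)+(\mathsf b,v_t)\ge0.$$
The energy identity for strong solutions and Fatou's lemma give, for $s\le t$,
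$$\tfrac12\|Z(t)\|_Y^2+\int_s^t\mathcal D\le\tfrac12\|Z(s)\|_Y^2+\int_s^t\big[(F-\tilde F,z_t)+(G-\tilde G,v_t)\big].\tag8$$

Let $X_T=\{U\in C([0,T];Y):\zeta\in L^5(0,T;L^{10}(\Omega))\}$, with its natural norm.

**Lemma 3 (Strichartz estimate for the coupled system).** *Uniformly for $T\le1$,*
$$\|Z\|_{X_T}\lesssim\|Z(0)\|_Y+\|(F-\tilde F,G-\tilde G)\|_{L^1L^2}=:\mathcal R.$$

*Proof.* Extending the forces by zero, we may take $T=1$. By (8), $\sup\|Z\|_Y\lesssim\mathcal R$. Extend $v$ by constants outside $[0,1]$ and multiply by a fixed cutoff equal to $1$ on $[0,1]$. The right side of (2) is then $O(\mathcal R^2)$.

Define $q$ by $\hat q(\tau)=L_\tau(i\kappa\tau\hat v)$. Lemma 1 and (2) give $\partial_\nu q=\kappa v_t$ weakly, and
$$\|q\|_{H^1(\mathbb R\times\Omega)}+\|q_{tt}-\Delta q\|_{L^2(\mathbb R\times\Omega)}\lesssim\mathcal R.$$
In (3) we have $|\tau\mu^{-1}e^{-r\mu}|\le2$. So for each fixed $r$, the function $q(\cdot,r,\cdot)$ has norm $O(\mathcal R)$ in $H^{1/2}(\mathbb R;H^1(\Gamma))$. This space embeds in $L^{10}(\mathbb R\times\Gamma)$. Hence $\|q\|_{L^{10}(\mathbb R\times\Omega)}\lesssim\mathcal R$.

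The function $u=z-q$ has norm $O(\mathcal R)$ in $H^1((0,1)\times\Omega)$. It solves the wave equation with homogeneous Neumann data, and its source is $O(\mathcal R)$ in $L^1L^2$ because $g$ is Lipschitz. Expansion in Neumann eigenfunctions identifies $u$ with the Duhamel solution. Choose $t_0$ at which its energy norm is $O(\mathcal R)$, and apply (S). ∎

Put $f_1(s)=f(s)+s$ and $\mathcal F(U)=(f_1(\zeta),\,p_0+m(w)\Delta w)$. A *solution of (1)* is an element of $X_T$ solving (M) with force $\mathcal F(U)$. For cubic $f$, Lemma 3 shows that every finite-energy generalized solution lies in $X_T$, so this agrees with the notion used in [BT].

For each $\delta>0$ we have $|f_1'(s)|\le\delta s^4+C_\delta$. Hölder's inequality gives
$$\|f_1(\zeta)-f_1(\tilde\zeta)\|_{L^1L^2}\le\delta\big(\|\zeta\|_{L^5L^{10}}^4+\|\tilde\zeta\|_{L^5L^{10}}^4\big)\|z\|_{L^5L^{10}}+C_\delta\|z\|_{L^1L^2}.\tag9$$
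The Berger force is Lipschitz from bounded subsets of $W$ to $L^2$. Choosing first $\delta$ and then $T$ small, we can therefore make the Lipschitz constant of $\mathcal F:X_T\to L^1L^2$ arbitrarily small on any given ball.

Lemma 3 and the contraction principle now give a local solution. Its existence time and its $X_T$ norm are controlled by $\|U(0)\|_Y$.

The same estimates on short subintervals give uniqueness and stability. If $U$ solves (1), $\tilde U$ solves (M) with force $\mathcal F(\tilde U)+e$, and both have $X_T$ norm at most $K$, then
$$\|U-\tilde U\|_{X_T}\le C_{K,T}\big(\|U(0)-\tilde U(0)\|_Y+\|e\|_{L^1L^2}\big).\tag{10}$$

Finally, apply (8) with the zero solution of the unforced system (M). The chain rule, justified by time mollification and (9), gives
$$\mathcal E(t)+\int_s^t\big[(\chi g(\zeta_t),\zeta_t)+(b(w_t),w_t)\big]\le\mathcal E(s).\tag{11}$$
Thus solutions are global and $S(t)B_R\subset B_R$. Solutions starting in $B_R$ are uniformly bounded in each $X_T$.

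## 4. Observing both components through the acoustic velocity

We pass from frequency estimates to time estimates by a cutoff and Plancherel's theorem, as in [BZ].

**Proposition 4.** *Assume (H) and (V). Let $Z=(z,z_t,v,v_t)$ be a bounded continuous $Y$-valued weak solution of (L) on an open interval $I$, with $F\in L^\infty(I;L^2)$ and $G\in L^1_{\rm loc}(I;W')$. Let $\eta$ be a real function in $C_c^\infty(I)$, or a real Schwartz function if $I=\mathbb R$. Then*
$$
\begin{aligned}
\int\eta^2\|Z\|_Y^2\le C\int\Big[&\eta^2\big(\|F\|^2+\|\chi^{1/2}z_t\|^2+|\langle G,v\rangle|\big)+\eta'^2\|Z\|_Y^2\\
&+(\eta^2+\eta''^2)\big(\|z\|^2+\|v\|^2\big)\Big],
\end{aligned}\tag{12}
$$
*where $C$ depends only on $\Omega,\Gamma_0,\chi,\kappa$. Without (V), the estimate holds with $C\int\eta^2\|v_t\|^2$ added on the right.*

*Proof.* Let $J$ be the integral on the right of (12) plus $\int\eta^2\|z\|_{L^2(\Gamma)}^2$. We may assume $J<\infty$. Put $P=\int\eta^2(\|v_t\|^2+\|\Delta v\|^2)$.

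*Step 1: plate displacement.* Test the plate equation in (7) with $\eta^2v$. This is justified by mollifying $v$ in time. We get
$$\int\eta^2\|\Delta v\|^2=\int\eta^2\langle G,v\rangle+\int(v_t+\kappa z,\ \eta^2v_t+2\eta\eta'v)_{\Gamma_0}.$$
Therefore
$$P\lesssim\int\eta^2\|v_t\|^2+J.\tag{13}$$

*Step 2: plate velocity.* Set
$$u=\eta z,\qquad h=\kappa\eta v_t,\qquad F_1=\eta(F-z)+2\eta'z_t+\eta''z.$$
For almost every $\tau$,
$$-(\Delta+\tau^2)\hat u=\hat F_1,\qquad\partial_\nu\hat u=\hat h=\kappa\big(i\tau\widehat{\eta v}-\widehat{\eta'v}\big)\in H_0^1(\Gamma_0).$$
By (2) and Plancherel's theorem,
$$\int\sigma^{-1}\|\hat h\|_{H^1}^2\,d\tau\lesssim P+J,$$
$$\int\big(\|\hat F_1\|^2+\sigma^2\|\chi^{1/2}\hat u\|^2+\|\hat u\|^2+\|\hat u\|_{L^2(\Gamma)}^2+\sigma^{-2}\|\hat h\|^2\big)\,d\tau\lesssim J.$$
Lemma 2 thus gives $\int\eta^2\|v_t\|^2\le C\varepsilon^2P+C_\varepsilon J$. Fix $\varepsilon$ small. Then (13) yields $P\lesssim J$. Without (V), we simply keep (13).

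*Step 3: the wave.* The function $\hat u-L_\tau\hat h$ solves a homogeneous Neumann problem with $L^2$ source, so it lies in $H^2$. By (H) and Lemma 1,
$$\sigma\|\hat u\|\lesssim\|\hat F_1\|+\sigma\|\chi^{1/2}\hat u\|+\|\hat u\|+\|\hat h\|+\sigma^{-1/2}\|\hat h\|_{H^1}.$$
Moreover,
$$\|\nabla\hat u\|^2=\tau^2\|\hat u\|^2+\operatorname{Re}(\hat F_1,\hat u)+\operatorname{Re}(\hat h,\hat u)_\Gamma.$$
Integration in $\tau$ gives $\int\eta^2\|Z\|_Y^2\lesssim P+J$. Insert the bound for $P$. The boundary term in $J$ is then absorbed using $\|z\|_{L^2(\Gamma)}^2\le\delta\|\nabla z\|^2+C_\delta\|z\|^2$. ∎

## 5. Proof of Theorem B

We first prove a quasi-stability estimate in the sense of Chueshov and Lasiecka [CL]. It holds on all of $B_R$.

**Proposition 5.** *Under the hypotheses of Theorem B there is $T>0$ such that, for every $R$, the difference of two solutions starting in $B_R$ satisfies*
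$$\|Z(T)\|_Y\le\tfrac14\|Z(0)\|_Y+C_R\sup_{[0,T]}(\|z\|+\|v\|).\tag{14}$$

*Proof.* Fix $T\ge1$. Call a quantity *negligible*, and denote it by $\mathfrak n$, if for every $\delta>0$ its modulus is at most
$$\delta\|Z(0)\|_Y^2+C_{\delta,R,T}\sup_{[0,T]}(\|z\|^2+\|v\|^2).$$
By (10), $\|Z\|_{X_T}\le C_{R,T}\|Z(0)\|_Y$. Put $\mathsf f=f_1(\zeta)-f_1(\tilde\zeta)$. Then $\|\mathsf f\|_{L^1L^2}^2$ is negligible by (9). So are $\sup\|\nabla v\|^2$ and $\sup\|v\|_{L^\infty}^2$, by interpolation, and so is any product $\|Z\|_{X_T}\sqrt{|\mathfrak n|}$.

*The energy inequality.* The difference of the Berger forces is
$$\mathsf p=m(w)\Delta v+(m(w)-m(\tilde w))\Delta\tilde w.$$
Here $|m(w)-m(\tilde w)|=|(v,\Delta w+\Delta\tilde w)|\le C_R\|v\|$. Also $\frac d{dt}m(w)=-2(\Delta w,w_t)$ is bounded, and $(\Delta v,v_t)=-\frac12\frac d{dt}\|\nabla v\|^2$. Integration by parts in time shows that $\int_s^t(\mathsf p,v_t)$ is negligible, uniformly in $s,t$. Thus (8) gives
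$$\|Z(t)\|_Y^2+2\int_s^t\mathcal D\le\|Z(s)\|_Y^2+\mathfrak n\qquad(0\le s\le t\le T).\tag{15}$$

*Reduction to Proposition 4.* Let $Z^\flat$ solve (L) with force $(\mathsf f,0)$ and zero initial data. By (8), $\sup\|Z^\flat\|_Y^2$ is negligible. The remainder $Z^\sharp=Z-Z^\flat$ solves (L) with $F=-\chi\mathsf g$ and $G=\mathsf p-\mathsf b$. The assumptions on $g$ give
$$\|F\|^2+\|\chi^{1/2}z_t^\sharp\|^2\le C\mathcal D+\mathfrak n.$$
If $\inf b'>0$, then also $\|v_t^\sharp\|^2\le C\mathcal D+\mathfrak n$.

Since $\|\mathsf p\|\le C_R\|Z\|_Y$, the integral $\int_0^T|(\mathsf p,v^\sharp)|$ is negligible.

Next write $\mathsf b=\bar b\,v_t$, where $\bar b$ is the average of $b'$ between $w_t$ and $\tilde w_t$. On any interval, $sb(s)$ is largest at an endpoint. Hence
$$0\le\bar b\le M\big(1+w_tb(w_t)+\tilde w_tb(\tilde w_t)\big),$$
and $\iint\bar b\le C_{R,T}$ by (11). It follows that
$$\int_0^T|(\mathsf b,v^\sharp)|\le\iint\bar b\,v_t^2+\sup\|v^\sharp\|_{L^\infty}^2\iint\bar b\le\int_0^T\mathcal D+\mathfrak n.$$

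*Conclusion.* Apply Proposition 4 to $Z^\sharp$ with $\eta(t)=\eta_0(t/T)$, for a fixed nonzero $\eta_0\in C_c^\infty(0,1)$. Together with (15) this gives
$$cT\|Z(T)\|_Y^2\le\int\eta^2\|Z\|_Y^2+\mathfrak n\le C\int_0^T\mathcal D+C\int\eta'^2\|Z\|_Y^2+\mathfrak n\le C\|Z(0)\|_Y^2+\mathfrak n.$$
The displayed constants $c,C$ are independent of $T$ and $R$. Choose $T$ with $C/(cT)\le1/32$, and then choose $\delta$ small. ∎

**The attractor and its dimension.** We use the covering argument of [CL, EMZ]. Let $E\subset B_R$ have diameter at most $r$, and compare the solutions starting in $E$ with one fixed such solution. By (10) and Arzelà–Ascoli, the functions $r^{-1}(z,v)$ lie in a compact subset of $C([0,T];L^2\times L^2)$ that does not depend on $E$ or $r$.

Hence $E$ splits into at most $N=N(R)$ pieces on each of which the last term of (14) is at most $r/4$. So $S(T)E$ is a union of $N$ sets of diameter at most $r/2$. By induction,
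$$S(kT)B_R\text{ is a union of }N^k\text{ sets of diameter at most }2^{-k}\operatorname{diam}B_R.\tag{16}$$
The semigroup is therefore asymptotically compact on $B_R$. Its global attractor there is $\mathscr A_R=\bigcap_{t\ge0}\overline{S(t)B_R}$, and $\dim_f\mathscr A_R\le\log_2N$.

**Exponential attraction.** Let $E_k$ contain one point from each nonempty set in (16), and put
$$\mathscr M_R=\mathscr A_R\cup\bigcup_{j,k\ge0}S(jT)E_k.$$
Then $S(T)\mathscr M_R\subset\mathscr M_R$. All but at most $n^2N^n$ points of $\mathscr M_R$ lie in $S(nT)B_R$. Thus $\mathscr M_R$ is compact and has fractal dimension at most $\log_2N$. For $t\ge kT$ we have $\operatorname{dist}(S(t)B_R,\mathscr M_R)\le2^{-k}\operatorname{diam}B_R$.

**Regularity.** Let $U$ be a complete trajectory in $\mathscr A_R$. Apply (14) to $U(\cdot+h)$ and $U$, and take the supremum over starting times. This gives
$$\sup_t\|U(t+h)-U(t)\|_Y\le C_R|h|.$$
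So $\zeta_t,\zeta_{tt},w_t,w_{tt}$ are uniformly bounded in $H^1,L^2,W,L^2$, respectively. In particular $b(w_t)$ and $\zeta_t|_{\Gamma_0}$ are bounded in $L^2$, and the plate equation bounds $w$ in $H^4$.

For almost every $t$ we have $\zeta(t)\in L^{10}$, so $f_1(\zeta(t))\in L^2$. Since $w_t\in H^1(\Gamma)$, elliptic regularity gives $\zeta(t)\in H^2$. By Agmon's inequality,
$$\|\zeta\|_{L^{10}}^5\le\|\zeta\|_{L^6}^3\|\zeta\|_{L^\infty}^2\lesssim\|\zeta\|_{H^1}^4\|\zeta\|_{H^2}.$$
Consequently
$$\|\zeta\|_{H^2}\le C_R+C\|f_1(\zeta)\|\le C_{R,\delta}+\delta C_R\|\zeta\|_{H^2}.$$
Choose $\delta$ small. The resulting bounds extend to every $t$ by weak compactness, so $\mathscr A_R$ is bounded in $Y_1$. This proves Theorem B. ∎

## 6. Proof of Theorem A

### 6.1 Cases (a) and (b) imply (H) and (V)

The following Carleman estimate is of a classical type (compare [LTZ]). We include the proof.

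**Lemma 6.** *Let $d\in C^3(\overline\Omega)$ satisfy $D^2d\ge\rho I$ with $\rho>0$. Let $y\in H^2(\Omega)$ satisfy $\partial_\nu y=0$ and vanish near $\operatorname{supp}(\partial_\nu d)$. For $s\ge s_0(d,\Omega)$ and all $\tau\in\mathbb R$,*
$$(s\tau^2+s^2)\|e^{sd}y\|^2\le C\|e^{sd}(\Delta+\tau^2)y\|^2.$$

*Proof.* We may take $y$ real. Put $u=e^{sd}y$ and $Au=2\nabla d\cdot\nabla u+u\Delta d$. Then
$$\mathcal Pu:=-e^{sd}(\Delta+\tau^2)y=-\Delta u-\tau^2u-s^2|\nabla d|^2u+sAu.$$
All boundary terms below vanish, because $\partial_\nu u=0$ and $u=0$ near $\operatorname{supp}(\partial_\nu d)$. Integration by parts gives $(Au,u)=0$ and
$$(-\Delta u,Au)=2\!\int\! D^2d(\nabla u,\nabla u)+\!\int\! u\nabla u\cdot\nabla\Delta d,\qquad(-|\nabla d|^2u,Au)=2\!\int\! D^2d(\nabla d,\nabla d)u^2.$$
Hence
$$(\mathcal Pu,Au-\rho u)\ge s\|Au\|^2+\rho\big(\|\nabla u\|^2+\tau^2\|u\|^2+3s^2\|u\nabla d\|^2\big)-C\|u\|\|\nabla u\|.$$
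Since $\Delta d\ge3\rho$, we also have
$$3\rho s\|u\|^2\le-2s\int u\nabla d\cdot\nabla u\le\|\nabla u\|^2+s^2\|u\nabla d\|^2.$$
For large $s$ it follows that
$$s\|Au\|^2+c(\tau^2+s)\|u\|^2\le\|\mathcal Pu\|\,(\|Au\|+\rho\|u\|).$$
Young's inequality completes the proof. ∎

For a compact set $K\subset\Gamma\cap\omega$, collar coordinates provide $\psi\in C^\infty(\overline\Omega)$ with $\psi=0$ near $K$, $\operatorname{supp}(1-\psi)\subset\omega$ and $\partial_\nu\psi=0$. For $\tau\ge1$ and $u\in H^2$ with $\partial_\nu u=0$,
$$\|(\Delta+\tau^2)(\psi u)\|+\tau\|(1-\psi)u\|\lesssim\|(\Delta+\tau^2)u\|+\tau\|\chi^{1/2}u\|.\tag{17}$$
Indeed, let $\phi$ be a cutoff supported in $\omega$ and equal to $1$ on $\operatorname{supp}(1-\psi)$. Pairing $(\Delta+\tau^2)u$ with $\phi^2u$ bounds $\|\phi\nabla u\|$ by the right side of (17), and this controls the commutator.

In case (a), take $K=\operatorname{supp}(\partial_\nu d)$. Lemma 6 applied to $\psi u$ with $s=s_0$, together with (17), gives (H). Condition (V) is immediate.

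In case (b), take $d=|x|^2$. Then $\partial_\nu d=0$ on $\Gamma_0$, and the same argument gives (H). An inward normal ray from $\overline{\Gamma_0}$ next meets $\Gamma$ outside the plane $\{x_3=0\}$, hence at a point of $\omega$. Since $\omega$ is relatively open, (V) holds.

Theorem B therefore applies in all three cases.

### 6.2 Trajectories without dissipation

**Proposition 7.** *Under the hypotheses of Theorem A, a complete trajectory in $\mathscr A_R$ with constant energy is stationary.*

*Proof.* By (11), $\chi\zeta_t=0$ and $b(w_t)=0$. By Theorem B and its proof, $\zeta$ is bounded, and $y=\zeta_t$ satisfies $y\in L^\infty H^1$ and $y_t\in L^\infty L^2$. Moreover,
$$y_{tt}-\Delta y=f'(\zeta)y,\qquad y=0\ \text{ on }\mathbb R\times\omega.$$
If $y$ vanishes near $\Gamma_0$ for all $t$, then $\kappa w_t=\partial_\nu\zeta$ is independent of time. As $w$ is bounded, this forces $w_t=0$. It is therefore enough to show $y\equiv0$.

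**Case (a).** The preceding remark gives $w_t=0$, so $\partial_\nu y=0$ weakly. The function $\tilde y=y\operatorname{sech}t$ belongs to $H^1(\mathbb R\times\Omega)$ and satisfies $|\tilde y_{tt}-\Delta\tilde y|\le C(|\tilde y|+|\tilde y_t|)$. For almost every $\tau$, its Fourier transform lies in $H^2$ and satisfies the hypotheses of Lemma 6. Integrating in $\tau$ gives, with space-time norms,
$$s\|e^{sd}\tilde y_t\|^2+s^2\|e^{sd}\tilde y\|^2\le C\big(\|e^{sd}\tilde y_t\|^2+\|e^{sd}\tilde y\|^2\big).\tag{18}$$
For large $s$ this forces $y=0$.

**Case (b).** For $L\in\mathbb R$ put $d=|x|^2+Lx_3$, and let $c_0=\sup_{\Gamma_0}|x|^2$. Choose a smooth $\vartheta$ equal to $0$ on $(-\infty,c_0+1]$ and to $1$ on $[c_0+2,\infty)$. Then $\tilde y=\vartheta(d)\,y\operatorname{sech}t$ vanishes near all of $\Gamma$.

The commutator with $\vartheta(d)$ is supported where $d\le c_0+2$. So (18) holds with an extra term $Ce^{2s(c_0+2)}$ on the right. Letting $s\to\infty$ gives $y=0$ where $d>c_0+2$. Letting $L\to\pm\infty$ gives $y\equiv0$.

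**Case (c).** As in [JL], which builds on [HR], we prove analyticity in time and apply (U). Here analyticity comes directly from Proposition 4 by a majorant argument.

Write $\partial=\partial_t$. For a small fixed $\delta>0$ define
$$[q]_X=\sup_{s\in\mathbb R}\Big(\int\operatorname{sech}^2(\delta(t-s))\,\|q(t)\|_X^2\,dt\Big)^{1/2}.$$
The Sobolev inequality in time gives $\sup_t\|q\|_X\lesssim[q]_X+[\partial q]_X$. Put
$$\Phi=(f_1(\zeta),\,m(w)w),\qquad e_j=[\partial^jU]_Y,\qquad n_j=[\partial^j\Phi]_{L^2}.$$

*Step 1: gaining a derivative.* The trajectory solves (L) with force $(f_1(\zeta),\,p_0+\Delta(m(w)w))$. Note that $\|\Delta q\|_{W'}\le\|q\|$ for $q\in W$.

For $j\ge1$, apply (12) to a time mollification of $\partial^jU$, with $\eta=\operatorname{sech}(\delta(t-s))$. The observation term vanishes. If (V) is not assumed, then $\inf b'>0$ forces $w_t=0$, so the additional term vanishes too.

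Since $|\eta'|\le\delta\eta$, the term $\eta'^2\|Z\|_Y^2$ is absorbed for small $\delta$. The term $\langle G,v\rangle$ is handled by Young's inequality. Removing the mollification gives the first estimate below, and Neumann elliptic regularity gives the second:
$$e_j\lesssim n_j+e_{j-1},\qquad[\partial^j\zeta]_{H^2}\lesssim n_j+e_{j+1}.\tag{19}$$
The constants are independent of $j$, and each left side is finite whenever the right side is.

Set
$$a_k=e_k+e_{k+1}+e_{k+2}+\|\partial^k\zeta\|_{L^\infty(\mathbb R\times\Omega)}.$$
By (19) and the embedding $H^2\subset L^\infty$,
$$a_{k+1}\le C\,(a_k+n_{k+1}+n_{k+2}+n_{k+3}).\tag{20}$$

We know that $e_0,e_1<\infty$. Also $n_2<\infty$, because
$$\partial^2f_1(\zeta)=f_1'(\zeta)\zeta_{tt}+f_1''(\zeta)\zeta_t^2,\qquad\partial^2m(w)=-2(w_{tt},\Delta w)-2(w_t,\Delta w_t).$$
Hence $a_0<\infty$.

*Step 2: the nonlinear terms.* Define
$$\|q\|_*=\|q\|_{L^\infty(\mathbb R\times\Omega)}+\sup_t\|\partial q\|_{L^6}+[\partial^2q]_{L^3}+[\partial^3q]_{L^2}.$$
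This norm controls $[\partial^iq]_{L^2}$ for $i\le3$. Hölder's inequality gives $\|q_1q_2\|_*\le C\|q_1\|_*\|q_2\|_*$, and Sobolev embedding gives $\|\partial^k\zeta\|_*\le Ca_k$. Since $\zeta$ is bounded and $f_1$ is analytic, the chain rule and Cauchy's estimates give $\|f_1^{(n)}(\zeta)\|_*\le C^{n+1}n!$.

For the plate, $m(w)w=-(w,\Delta w)w-Qw$. For $p\le3$,
$$\big[\partial^p\{(\partial^iw,\Delta\partial^jw)\,\partial^lw\}\big]_{L^2}\le Ca_ia_ja_l.$$
Indeed, at most one factor receives two or more of the $p$ derivatives. The other factors are bounded in $L^\infty W$, and the Laplacian can be placed on one of them.

These bounds and (20) give $a_1<\infty$. Inductively, the Leibniz and Faà di Bruno formulas give a constant $K\ge a_1$ such that, for all $k\ge1$,
$$a_{k+1}\le\sum_{n=1}^kK^{n+1}\sum_{\substack{k_1+\dots+k_n=k\\k_i\ge1}}\frac{k!}{k_1!\cdots k_n!}\,a_{k_1}\cdots a_{k_n}.$$
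The derivatives at $0$ of the analytic solution of $\xi'=K/(1-K\xi)$, $\xi(0)=0$, satisfy this recursion with equality. Therefore $a_k\le\xi^{(k)}(0)\le C^{k+1}k!$ for $k\ge1$.

*Step 3: conclusion.* It follows that $\zeta$ extends holomorphically to a strip $|\operatorname{Im}t|<r$, with values in $L^\infty(\Omega)$. For small $r$, its values stay in a region where $f$ is holomorphic. The equation $\Delta\zeta=\zeta_{tt}-f(\zeta)$ persists in the strip.

By interior elliptic regularity and induction, $\zeta$ is holomorphic with values in $C^k_{\rm loc}(\Omega)$ for every $k$. Thus (U) applies with $q=f'(\zeta)$, and $y\equiv0$. ∎

### 6.3 Completion of the proof

Testing the stationary equations with $\zeta$ and $w$ gives
$$\|\nabla\zeta\|^2=(f(\zeta),\zeta)\le C-c\|\zeta\|^2,\qquad\|\Delta w\|^2+\|\nabla w\|^4-Q\|\nabla w\|^2=(p_0,w).$$
Hence $\mathcal N$ is bounded.

By Theorem B, forward trajectories and bounded complete trajectories are precompact. The energy is constant on their limit sets, which are invariant. By Proposition 7 these limit sets lie in $\mathcal N$.

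Let $R_0=\sup_{\mathcal N}\mathcal E$. Every bounded complete trajectory approaches $\mathcal N$ as $t\to-\infty$, so its energy never exceeds $R_0$. Therefore $\mathscr A_R=\mathscr A_{R_0}=:\mathscr A$ for all $R\ge R_0$. This set attracts every bounded set and equals the unstable set of $\mathcal N$.

Finally, $B_{R_0+1}$ is a neighbourhood of the compact set $\mathscr A$, so it is absorbing. Theorem B with $R=R_0+1$ gives conclusions 2 and 3. ∎

## 7. Proof of Theorem C

If (H) fails, there are $\tau_n\to\infty$ and real $u_n\in H^2$ with $\partial_\nu u_n=0$ such that
$$\tau_n\|u_n\|\to1,\qquad\|(\Delta+\tau_n^2)u_n\|+\tau_n\|\chi^{1/2}u_n\|\to0.$$
By (17) we may assume that $u_n$ vanishes near $\overline{\Gamma_0}$. Integration by parts gives $\|\nabla u_n\|\to1$. Also $u_n\rightharpoonup0$ in $H^1$. Moreover $\tau_nu_n\rightharpoonup0$ in $L^2$, because $\tau_nu_n=\tau_n^{-1}\big((\Delta+\tau_n^2)u_n-\Delta u_n\big)$ tends to zero in distributions.

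Put $z_n=u_n\cos\tau_nt$ and $Z_n=(z_n,\partial_tz_n,0,0)$. For each $t$ we have $Z_n(t)\rightharpoonup0$ and $\|Z_n(t)\|_Y\to1$. The function $Z_n$ solves (L) with a force tending to zero, so it is bounded in every $X_T$ by Lemma 3.

Let $U(t)=S(t)0$. Then $U+Z_n$ solves (M) with force $\mathcal F(U+Z_n)+(r_n,0)$, where
$$r_n=(1-\Delta-\tau_n^2)z_n+\chi\big[g(\zeta_t+\partial_tz_n)-g(\zeta_t)\big]-\big[f_1(\zeta+z_n)-f_1(\zeta)\big].$$
All three terms tend to zero in $L^1(0,T;L^2)$, the last by (9). By (10), for each $t$,
$$S(t)Z_n(0)-U(t)-Z_n(t)\to0\quad\text{in }Y.$$
Since $Z_n(t)$ is weakly null with norm tending to $1$, every compact $\mathcal K\subset Y$ and every $t\ge0$ satisfy
$$\liminf_n\operatorname{dist}_Y(S(t)Z_n(0),\mathcal K)\ge1.$$
So no compact set attracts the bounded set $\{Z_n(0)\}$. ∎

## References

* **[BC]** F. Bucci, I. Chueshov, *Long-time dynamics of a coupled system of nonlinear wave and thermoelastic plate equations*, Discrete Contin. Dyn. Syst. 22 (2008).
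* **[BCL]** F. Bucci, I. Chueshov, I. Lasiecka, *Global attractor for a composite system of nonlinear wave and plate equations*, Commun. Pure Appl. Anal. 6 (2007).
* **[BLR]** C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992).
* **[Br]** H. Brezis, *Opérateurs maximaux monotones*, North-Holland, 1973.
* **[BSS]** M. Blair, H. Smith, C. Sogge, *Strichartz estimates for the wave equation on manifolds with boundary*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009); arXiv:0805.4733.
* **[BT]** F. Bucci, D. Toundykov, *Finite dimensional attractor for a composite system of wave/plate equations with localised damping*, Nonlinearity 23 (2010); arXiv:0912.5464.
* **[BZ]** N. Burq, M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004).
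* **[CL]** I. Chueshov, I. Lasiecka, *Long-time behavior of second order evolution equations with nonlinear damping*, Mem. Amer. Math. Soc. 195 (2008).
* **[CLT]** I. Chueshov, I. Lasiecka, D. Toundykov, *Long-term dynamics of semilinear wave equation with nonlinear localized interior damping and a source term of critical exponent*, Discrete Contin. Dyn. Syst. 20 (2008).
* **[CMMS]** M. Cavalcanti, T. F. Ma, P. Marín-Rubio, P. Seminario-Huertas, *Dynamics of Riemann waves with sharp measure-controlled damping*, arXiv:1908.04814.
* **[EMZ]** M. Efendiev, A. Miranville, S. Zelik, *Exponential attractors for a nonlinear reaction-diffusion system in $\mathbb R^3$*, C. R. Acad. Sci. Paris 330 (2000).
* **[FGR]** B. Feng, Y. Guo, M. Rammaha, *On the asymptotic behavior of solutions to a structure acoustics model*, arXiv:2202.09656.
* **[HR]** J. Hale, G. Raugel, *Regularity, determining modes and Galerkin methods*, J. Math. Pures Appl. 82 (2003).
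* **[JL]** R. Joly, C. Laurent, *Stabilization for the semilinear wave equation with geometric control condition*, Anal. PDE 6 (2013); arXiv:1205.2459.
* **[KSZ]** V. Kalantarov, A. Savostianov, S. Zelik, *Attractors for damped quintic wave equations in bounded domains*, arXiv:1309.6272.
* **[LN]** I. Lasiecka, V. Narciso, *Stabilizing energy-critical wave equation to a finite dimensional attractor via nonlinear damping*, arXiv:2510.18042.
* **[LR]** I. Lasiecka, J. Rodrigues, *On weak/strong attractor for a 3-D structural-acoustic interaction with Kirchhoff–Boussinesq elastic wall subject to restricted boundary dissipation*, J. Dynam. Differential Equations 36 (2024).
* **[LTZ]** I. Lasiecka, R. Triggiani, X. Zhang, *Nonconservative wave equations with unobserved Neumann B.C.: global uniqueness and observability in one shot*, Contemp. Math. 268 (2000).
* **[RZ]** L. Robbiano, C. Zuily, *Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients*, Invent. Math. 131 (1998).
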